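\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\probb}{\mathbb P}

\title[Normal sign matrices via Krylov bases]{An elementary count of normal sign matrices via Krylov bases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 15B52; Secondary 15B33, 05A16, 60B20}
\keywords{random sign matrix, normal matrix, finite field, alternating matrix, Krylov basis}

\begin{document}

\begin{abstract}
Write $N=\binom n2$. Young recently showed that a uniformly random $n\times n$ sign matrix $M_n$ is normal with probability $2^{-N+O(n)}$, which settled a conjecture of Deneanu and Vu. We give a short, self-contained proof of this theorem, in the explicit form
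\[
        2^{-N}\leq\probb(M_nM_n^T=M_n^TM_n)\leq 2^{-N+3n}.
\]
The problem reduces to counting the solutions of $UU^T-U^TU=D$ over $\F_2$. We reveal first $U-U^T$ and then $U$, one vector at a time, along a Krylov basis of $U-U^T$. Each step that is expensive in one pass is cheap in the other. The only tool is dimension counting for subspaces, and the count holds over every finite field.
\end{abstract}
\maketitle

\section{Introduction}

A real square matrix is called normal when it commutes with its transpose. For a uniformly random element $M_n$ of $\{\pm1\}^{n\times n}$, set
\[
        p_n:=\probb(M_nM_n^T=M_n^TM_n),\qquad N:=\binom n2.
\]
Of the $2^{2N+n}$ sign matrices, $2^{N+n}$ are symmetric and hence normal, so $p_n\geq2^{-N}$. Deneanu and Vu \cite{DV} conjectured that $p_n=2^{-(1/2+o(1))n^2}$ and obtained the upper bound $2^{-(0.302+o(1))n^2}$. Ferber, Jain and Zhao \cite{FJZ} improved the constant in the exponent slightly. Young \cite{Young} then established the conjecture by showing that $p_n=2^{-N+O(n)}$. We give a simpler proof of Young's theorem, with an explicit error term.

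\begin{theorem}\label{thm:main}
For every $n\geq1$,
\[
        2^{-N}\leq\probb(M_nM_n^T=M_n^TM_n)\leq2^{-N+3n}.
\]
\end{theorem}

The proof uses nothing beyond a first course in linear algebra. It also applies to matrices with entries in $\{0,1\}$ or in $\{-1,0,1\}$, as we explain in Section~\ref{sec:other}.

\subsection{Context}
The closest work is \cite{Young}, and we take two ideas from it: to count over $\F_2$, and to make the equations linear by fixing the positions at which the matrix differs from its transpose. Young continues with a duality argument that leads to commuting pairs of symmetric matrices, and counts those pairs by similarity class in the manner of Feit and Fine \cite{FF}. That route needs the rational canonical form, formulas for the dimension of a centralizer and the order of its unit group, the dimension of a space of balanced bilinear forms, a bound on the orthogonal group, and a bound on the number of similarity classes. The direct count below needs neither the duality nor any of these ingredients.

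Our other devices also have precedents. Matrices with a prescribed value of $MM^T-M^TM$ are counted step by step in \cite{DV,FJZ}, where the steps reveal rows and columns. Revealing a matrix along a basis built from its own iterates is a known way to count nilpotent matrices; see Crabb \cite{Crabb}. Self-orthogonal vectors are a familiar obstacle for the Lanczos algorithm over finite fields \cite{Coppersmith,Teitelbaum}, and in numerical analysis a breakdown of that algorithm can be repaired by a new starting vector \cite{Ye}. Our choice of starting vectors rests on the classical fact that the last coordinate in a cyclic basis vanishes on no nonzero invariant subspace. No result from these papers is assumed.

\subsection{Proof overview}
Replace each entry $-1$ of a normal sign matrix by $0$, and read the result as a matrix $U$ over $\F_2$. Then $D=UU^T-U^TU$ takes at most $2^n$ values, so we may fix it. With $B=U-U^T$, the equation becomes
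\[
        BU-UB=D.
\]
Build a basis $v_1,\ldots,v_n$ by taking $v_{k+1}=Bv_k$ whenever this vector lies outside the span $V_k$ of $v_1,\ldots,v_k$. Otherwise call $k$ a stop, and restart from a new vector.

Each of the vectors $Bv_k$ and $Uv_{k+1}$ has at most $2^{n-k}$ possible values at the time it is revealed, because its dot products with $v_1,\ldots,v_k$ are already known. We never pay this price twice. If $k$ is not a stop, then $Uv_{k+1}=BUv_k-Dv_k$ is forced. If $k$ is a stop, then $Bv_k$ is known up to an element of $V_k\cap V_k^\perp$, and a suitable restart rule makes the dimensions of these spaces sum to at most $n$. The total is therefore
\[
        2^{O(n)}\prod_{k=1}^n2^{n-k}=2^{N+O(n)}.
\]

\section{Reduction modulo $2$}

Every sign matrix is uniquely of the form $M=2U-J$, where $U\in\{0,1\}^{n\times n}$ and all entries of $J$ equal $1$.

\begin{lemma}\label{lem:reduction}
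As $2U-J$ ranges over the normal sign matrices, the integer matrix $D=UU^T-U^TU$ takes at most $2^n$ values modulo $2$.
\end{lemma}

\begin{proof}
Let $\delta_i$ be the $i$th row sum of $U$ minus its $i$th column sum. If $M=2U-J$ is normal, then
\[
        0=(MM^T-M^TM)_{ij}=4D_{ij}-2\delta_i-2\delta_j.
\]
It follows that $D_{ij}=D_{i1}+D_{j1}-D_{11}$. Thus the first column of $D$ modulo $2$ determines $D$ modulo $2$.
\end{proof}

\section{Prescribed commutators over a finite field}

Theorem~\ref{thm:main} needs only the case $q=2$ of the next estimate, but the size of the field plays no role in the argument.

\begin{proposition}\label{prop:count}
For every prime power $q$ and every $D\in\F_q^{n\times n}$,
\[
        \#\{U\in\F_q^{n\times n}:UU^T-U^TU=D\}\leq 2^nq^{N+2n}.
\]
\end{proposition}

Orthogonality refers to the dot product $u\cdot v=u^Tv$ on $\F_q^n$. Every subspace $W$ satisfies $\dim W^\perp=n-\dim W$, although $W\cap W^\perp$ may be nonzero. A matrix $B$ is \emph{alternating} if
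\[
        v\cdot Bv=0\qquad\text{and}\qquad u\cdot Bv=-Bu\cdot v\qquad(u,v\in\F_q^n).
\]
Every matrix of the form $U-U^T$ is alternating.

\subsection{Krylov bases and stops}

Fix an ordering of $\F_q^n$ and a nonzero vector $v_1$. Given an alternating matrix $B$, we extend $v_1$ to a basis $v_1,\ldots,v_n$, writing $V_k$ for the span of $v_1,\ldots,v_k$ and $V_0=0$. Call $k\in\{1,\ldots,n\}$ a \emph{stop} if $Bv_k\in V_k$. For $k<n$, the next vector is defined as follows.
\begin{itemize}
\item If $k$ is not a stop, put $v_{k+1}=Bv_k$.
\item If $k$ is a stop, let $w_k$ be the first vector that is orthogonal to $V_{k-1}$ but not to $V_k$. Put $v_{k+1}=w_k$ if $w_k\notin V_k$, and otherwise let $v_{k+1}$ be the first vector outside $V_k$. In either case $w_k\in V_{k+1}$.
\end{itemize}
Let $S(B)$ be the set of stops; it always contains $n$. By construction $BV_{k-1}\subseteq V_k$ for $1\leq k\leq n$, so $k$ is a stop exactly when $V_k$ is $B$-invariant. Note also that $v_{k+1}$ depends only on $v_1,\ldots,v_k$ and $Bv_k$.

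\begin{lemma}\label{lem:radical}
If $j<k$ are consecutive elements of $S(B)\cup\{0\}$, then
\[
        \dim(V_k\cap V_k^\perp)\leq k-j.
\]
\end{lemma}

\begin{proof}
Since $V_j$ has codimension $k-j$ in $V_k$, it suffices to show that $R:=V_j\cap V_k^\perp$ is zero. The spaces $V_j$ and $V_k$ are $B$-invariant, and so is $V_k^\perp$ because $B$ is alternating. Hence $BR\subseteq R$.

Suppose that $R\neq0$, and take the least $i$ with $R\subseteq V_i$. Then $1\leq i\leq j$ and
\[
        V_i=V_{i-1}+R.
\]
The matrix $B$ maps both summands into $V_i$, so $i$ is a stop. The vector $w_i$ is orthogonal to $V_{i-1}$ by definition, and to $R$ because $w_i\in V_{i+1}\subseteq V_k$. It is therefore orthogonal to $V_i$, contrary to its choice.
\end{proof}

\subsection{Counting with a fixed set of stops}

In the products below, $k$ ranges over $\{1,\ldots,n\}$.

\begin{lemma}\label{lem:count-B}
For each $S\subseteq\{1,\ldots,n\}$, the number of alternating matrices $B$ with $S(B)=S$ is at most
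\[
        q^n\prod_{k\notin S}q^{n-k}.
\]
\end{lemma}

\begin{proof}
Reveal $Bv_1,\ldots,Bv_n$ in order. This list determines the basis, and hence $B$. Just before $Bv_k$ is revealed, we know $v_1,\ldots,v_k$ and the dot products
\[
        v_i\cdot Bv_k=-Bv_i\cdot v_k\quad(i<k),\qquad v_k\cdot Bv_k=0.
\]
So $Bv_k$ lies in a known coset of $V_k^\perp$, and has at most $q^{n-k}$ possible values.

If $k\in S$, then in addition $Bv_k\in V_k$, so any two possible values differ by an element of $V_k\cap V_k^\perp$. By Lemma~\ref{lem:radical} there are then at most $q^{k-j}$ values, where $j$ is the predecessor of $k$ in $S\cup\{0\}$. These differences $k-j$ sum to $n$, so the stops together contribute a factor of at most $q^n$.
\end{proof}

\begin{lemma}\label{lem:count-U}
Fix $D$ and an alternating matrix $B$ with $S(B)=S$. The number of matrices $U$ with $U-U^T=B$ and $UU^T-U^TU=D$ is at most
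\[
        q^n\prod_{k\in S}q^{n-k}.
\]
\end{lemma}

\begin{proof}
Substituting $U^T=U-B$ gives $BU-UB=D$. The basis attached to $B$ is now fixed, and we reveal $Uv_1,\ldots,Uv_n$ in order. There are at most $q^n$ values of $Uv_1$. Let $1\leq k<n$. If $k\notin S$, then
\[
        Uv_{k+1}=UBv_k=B(Uv_k)-Dv_k
\]
is already known. If $k\in S$, then we know the dot products
\[
        v_i\cdot Uv_{k+1}=U^Tv_i\cdot v_{k+1}=(Uv_i-Bv_i)\cdot v_{k+1}\qquad(i\leq k),
\]
which leave at most $q^{n-k}$ values of $Uv_{k+1}$.
\end{proof}

\subsection{Summing over sets of stops}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Group the solutions $U$ by the set $S(U-U^T)$. There are at most $2^n$ groups. By Lemmas~\ref{lem:count-B} and~\ref{lem:count-U}, each has size at most
\[
        q^{2n}\prod_{k=1}^nq^{n-k}=q^{N+2n}.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}

A sign matrix $M=2U-J$ is determined by $U$ modulo $2$. When $M$ is normal, Lemma~\ref{lem:reduction} allows at most $2^n$ values of $UU^T-U^TU$ over $\F_2$. By Proposition~\ref{prop:count} with $q=2$, each value arises from at most $2^{N+3n}$ matrices $U$. Hence
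\[
        p_n\leq\frac{2^n\cdot2^{N+3n}}{2^{2N+n}}=2^{-N+3n}.
\]
The bound $p_n\geq2^{-N}$ was shown in the introduction, so Theorem~\ref{thm:main} follows.\qed

\section{The $0$-$1$ model and other sets of entries}\label{sec:other}

If the permitted entries represent each residue class modulo a prime exactly once, Proposition~\ref{prop:count} applies with no change of variables.

\begin{corollary}\label{cor:residues}
Let $q$ be prime, let $E\subset\mathbb Z$ be a complete system of residues modulo $q$, and choose $U_n$ uniformly from $E^{n\times n}$. Then
\[
        q^{-N}\leq\probb(U_nU_n^T=U_n^TU_n)\leq(2q)^nq^{-N}.
\]
\end{corollary}

\begin{proof}
The set $E^{n\times n}$ has $q^{2N+n}$ elements, and its $q^{N+n}$ symmetric elements are normal. Reduction modulo $q$ is injective on this set and sends normal matrices to solutions of $UU^T-U^TU=0$ over $\F_q$. By Proposition~\ref{prop:count}, there are at most $2^nq^{N+2n}$ such solutions.
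\end{proof}

Taking $E=\{0,1\}$ recovers Young's estimate $2^{-N+O(n)}$ for the $0$-$1$ model \cite{Young}. Taking $E=\{-1,0,1\}$ gives the probability $3^{-N+O(n)}$.

\end{document}
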